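# A short proof of the structure theorem for resolution graphs of normal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys showed that, in the minimal log resolution of a normal surface singularity which is not log canonical, the curves with negative log discrepancy form a connected set, and the remaining curves form rational chains along which the log discrepancy increases. We prove this by applying the negativity lemma once, to a divisor built with the coefficients $0$, $\frac12$ and $1$. The argument needs no comparison with the minimal resolution, no determinants, and no distinction between types of graphs.

## Introduction

**0.1.** Let $P\in Y$ be a normal complex surface germ and $\pi:X\to Y$ its minimal log resolution, with reduced exceptional divisor $E=\sum_{i\in T}E_i$. The log discrepancies $a_i\in\mathbb Q$ are given by
$$K_X=\pi^*K_Y+\sum_{i\in T}(a_i-1)E_i ,$$
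and $P\in Y$ is *log canonical* if none of them is negative.

Batyrev's stringy Euler number [B], defined for log terminal singularities, has the $a_i$ in its denominators. To extend it, one has to know where a zero log discrepancy can occur. Veys [V] settled this with the theorem below, and used it to define stringy invariants for all normal surface singularities which are not log canonical.

**0.2.** By a *chain attached to* a component $E_0$ of $E$ we mean a sequence of $r\ge1$ further distinct components $E_1,\dots,E_r$, all isomorphic to $\mathbb P^1$, such that

- $E_{\ell-1}\cdot E_\ell=1$ for $1\le \ell\le r$, and
- $E_1,\dots,E_r$ have no other intersections with each other or with the rest of $E$.

Figure 1 shows the dual graph.

```
          E_0       E_1       E_2              E_r
   - - - - o---------o---------o---  ...  ------o

                      Figure 1
```

**0.3. Theorem** [V, Theorems 0.3 and 2.10]. *Suppose that $P\in Y$ is not log canonical, and put $\mathcal N:=\bigcup_{a_i<0}E_i$. Then $\mathcal N$ is connected, and the other components of $E$ form finitely many disjoint chains attached to components of $\mathcal N$. For each such chain $E_1,\dots,E_r$, attached to $E_0\subset\mathcal N$, we have*
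$$a_0<0\le a_1<a_2<\dots<a_r<1 .$$
*In particular $a_1$ is the only log discrepancy in the chain that can be zero.*

**0.4.** The proof in [V, §2] starts on the minimal resolution, with two comparison results of Alexeev [A]. It examines the points where the exceptional curve fails to have normal crossings, sets aside some special configurations, and proves a version of the theorem there. It then follows the log discrepancies through the blowing-ups that lead to $X$.

As reported in [P, §2], Veys also observed that the theorem can be deduced from Wahl's description [W1] of the Zariski decomposition of $K_X+E$; see also [W2, §4]. In that description one solves a linear system on each maximal rational end string, with quotients of determinants as solutions. One then treats linear graphs, star-shaped graphs and the remaining graphs separately. Gignac and Ruggiero [GR, Theorem 3.6] sketch a proof of a related weak inequality, on a singular model obtained by contracting rational chains.

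**0.5.** Here we stay on $X$ and compute none of these cycles. We remove from $E$ as many curves as possible in the form of chains with nonnegative log discrepancies. Let $M$ be what remains, and let $F$ be the sum of the first curves of the removed chains. Adjunction shows that
$$K_X+M+\tfrac12F$$
has nonnegative degree on every component outside $\mathcal N$, and the negativity lemma then gives $M=\mathcal N$. No condition is needed on the components of $\mathcal N$, and this is why the shape of the graph never matters.

**0.6. Remark.** The ingredients have a long history. Removing rational end chains is the idea of *peeling* in the theory of open surfaces [F], [MT]. Comparing discrepancies with test coefficients such as $1$ and $\frac12$ is familiar from the classification of log canonical surface singularities [A], [KM, §4.1]. The closest antecedent is Wahl's proof that the positive part of $K_X+E$ is nef; see [W2, §4]. There an end string costs at most $\frac12$ at the curve to which it is attached, and case (c) in (2.3) is the same count. The convexity argument in (2.5) is that of [V, Lemma 2.7]. Our contribution is the choice of $M$ relative to $\mathcal N$, together with the use of $M+\frac12F$ in place of the Zariski decomposition.

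**0.7.** In §1 we list the classical facts that we use and prove two standard lemmas. The proof of Theorem 0.3 is §2. In §3 we note some consequences and the version for pairs. The nonnegativity results for stringy Hodge numbers in [V, §§5–6] are a separate topic and are not discussed.

## 1. Basics

**1.1.** A resolution is a *log resolution* if its exceptional divisor has smooth components and normal crossings. We write $g_j$ for the genus of $E_j$ and $\kappa_j:=-E_j^2$. Only the following facts are taken from the literature.

1. The curve $E$ is connected (Zariski's main theorem), and the matrix $(E_i\cdot E_j)$ is negative definite [M].
2. We have $(K_X+E_j)\cdot E_j=2g_j-2$ (adjunction).
3. A smooth rational curve with self-intersection $-1$ can be blown down to a smooth point (Castelnuovo's criterion, [BPV, III.4]).

The pullback in (0.1) is Mumford's [M]. Thus the $a_i$ are defined by requiring that $\Delta:=\sum_{i\in T}(a_i-1)E_i$ satisfy
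$$\Delta\cdot E_j=K_X\cdot E_j=\kappa_j+2g_j-2\qquad\text{for all } j\in T. \tag{1}$$

**1.2. Lemma.** *Each member $E_\ell$ of a chain as in (0.2) has $\kappa_\ell\ge2$.*

*Proof.* Otherwise $\kappa_\ell=1$, and we can blow down $E_\ell$. It meets at most two other components, each transversely in a single point, and these points are distinct. So the images of those components are smooth and, if there are two, cross transversely at the new point. We obtain a smaller log resolution, contradicting the minimality of $\pi$. $\square$

**1.3. Lemma (negativity).** *Let $D=\sum_{i\in T}d_iE_i$ be a $\mathbb Q$-divisor with at least one negative coefficient. Suppose that $D\cdot E_j\ge0$ whenever $d_j\ge0$. Then all coefficients of $D$ are negative.*

*Proof.* Write $D=D^+-D^-$, with $D^+$ and $D^-$ effective and without common components. Then
$$(D^+)^2=D\cdot D^++D^-\cdot D^+\ge0,$$
so $D^+=0$ by negative definiteness. Suppose that some coefficient is zero. Since $E$ is connected, there is then an $E_j$ with $d_j=0$ which meets a component with negative coefficient. This gives $D\cdot E_j<0$, contrary to the hypothesis. $\square$

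## 2. Proof of the structure theorem

**2.1.** Assume that $P\in Y$ is not log canonical, so that $\mathcal N\neq\emptyset$. We identify reduced divisors with their supports. Call a chain $E_1,\dots,E_r$ as in (0.2) a *tail* if $a_1,\dots,a_r\ge0$. Consider the reduced divisors $M\le E$ with the following property.

> $(*)$ $M$ is connected, $M$ contains $\mathcal N$, and $E-M$ is a disjoint union of tails attached to components of $M$.

The divisor $E$ itself has this property, with no tails. Fix such an $M$ with as few components as possible. Let $F$ be the sum of the first curves of the tails in $(*)$, that is, of the components of $E-M$ which meet $M$. Put
$$C:=M+\tfrac12F .$$

**2.2. Claim.** *If $a_j\ge0$, then $(K_X+C)\cdot E_j\ge0$.*

**2.3.** *Proof of the claim.* We distinguish according to the coefficient of $E_j$ in $C$.

(a) *The coefficient is $0$.* Then $C\cdot E_j\ge0$. Also $E_j$ lies in a tail, so $K_X\cdot E_j=\kappa_j-2\ge0$ by Lemma 1.2.

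(b) *The coefficient is $\frac12$.* Then $E_j$ is the first curve of a tail, so $M\cdot E_j=1$ and $F\cdot E_j=-\kappa_j$. Again by Lemma 1.2,
$$(K_X+C)\cdot E_j=(\kappa_j-2)+1-\tfrac12\kappa_j=\tfrac12(\kappa_j-2)\ge0 .$$

(c) *The coefficient is $1$.* Put $m:=(M-E_j)\cdot E_j$, and let $t:=F\cdot E_j$ be the number of tails in $(*)$ attached to $E_j$. We have $m\ge1$, because $M$ is connected and contains $\mathcal N$ in addition to $E_j$. By adjunction,
$$(K_X+C)\cdot E_j=2g_j-2+m+\tfrac12t .$$
If this is negative, then $g_j=0$, $m=1$ and $t\le1$. In that case $M-E_j$ is still connected and contains $\mathcal N$. Moreover $E_j$, followed by the tail attached to it if there is one, is a tail attached to a component of $M-E_j$, and it is disjoint from the other tails. So $M-E_j$ satisfies $(*)$, contradicting the choice of $M$. $\square$

**2.4.** Now let $D:=\Delta+C=\sum_i d_iE_i$. Then $d_j\le a_j$ for all $j$, with equality when $E_j\subset M$. In particular $D$ has negative coefficients along $\mathcal N$. If $d_j\ge0$, then $a_j\ge0$, and (1) and the claim give
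$$D\cdot E_j=(K_X+C)\cdot E_j\ge0 .$$
By Lemma 1.3 all $d_j$ are negative. Hence $a_j<0$ for every $E_j\subset M$, that is,
$$M=\mathcal N .$$
So by $(*)$ the curve $\mathcal N$ is connected, and the rest of $E$ is a disjoint union of tails attached to it.

**2.5.** Let $E_1,\dots,E_r$ be one of these tails, attached to $E_0\subset\mathcal N$, and put $a_{r+1}:=1$. Equation (1) for $E_\ell$ and Lemma 1.2 give
$$a_{\ell-1}+a_{\ell+1}=\kappa_\ell a_\ell\ge2a_\ell\qquad\text{for }1\le\ell\le r. \tag{2}$$
So the successive differences of $a_0,a_1,\dots,a_{r+1}$ do not decrease. The first difference is positive, because $a_0<0\le a_1$. Therefore $a_1<a_2<\dots<a_r<a_{r+1}=1$, and Theorem 0.3 is proved. $\square$

## 3. Complements

**3.1. Zero log discrepancies.** In the situation of Theorem 0.3, a curve $E_j$ with $a_j=0$ is the first curve of a tail. It is therefore rational and meets one or two other components, all with nonzero log discrepancy. This is exactly what the definition of the stringy invariants in [V, 3.4] requires.

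**3.2. Remark.** By (2) the sequence $a_0,\dots,a_{r+1}$ is convex. Since $a_0<0$ and $a_{r+1}=1$, we obtain the sharper bound $a_\ell<\frac{\ell}{r+1}$ for $1\le\ell\le r$.

**3.3. Remark.** The coefficient $\frac12$ is forced. With $C=M+cF$, case (b) with $\kappa_j=2$ needs $c\le\frac12$, while case (c) with $(g_j,m,t)=(0,1,2)$ needs $c\ge\frac12$.

**3.4. Pairs.** The same proof gives the extension indicated in [V, 2.11]. Let $B$ be a reduced divisor on the germ $Y$, and let $\pi$ be the minimal log resolution of $(Y,B)$. Write $B'$ for the strict transform of $B$, and define the $a_i$ by $K_X+B'=\pi^*(K_Y+B)+\sum_i(a_i-1)E_i$. *If some $a_i$ is negative, then the conclusion of Theorem 0.3 holds, and the chains are disjoint from $B'$.*

To see this, require chains to be disjoint from $B'$, and replace $K_X$ by $K_X+B'$ in (1) and in §2. Lemma 1.2, cases (a) and (b), and (2.5) only concern curves that miss $B'$, so they are unchanged. In case (c) the degree becomes $2g_j-2+m+\frac12t+B'\cdot E_j$. If it is negative, then $g_j=0$, $m=1$, $t\le1$ and also $B'\cdot E_j=0$, which gives the same contradiction. Then (2.4) applies as before.
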